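\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathbb C^{d\times d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Gtot}{\Gamma_{\rm tot}}
\newcommand{\Ggap}{\Gamma_{\rm gap}}
\newcommand{\Gpair}{\Gamma_{\rm pair}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Relaxation Rates Distinguish Complete Positivity from 2-Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal bound on the relaxation rates of a quantum-dynamical semigroup is known to require only 2-positivity, and it has been asked whether the rates can detect anything stronger. We show that they can. For $d$-level systems and every $2\leq k\leq d-1$ we prove a sharp nonlinear constraint which holds for all $k$-positive trace-preserving semigroups and fails for some $(k-1)$-positive ones. In particular, for every $d\geq4$ there are 2-positive semigroups whose rates cannot even be approximated by those of completely positive ones. We also show that convex constraints cannot resolve this hierarchy: in every dimension, each linear or convex inequality satisfied by the rates of all completely positive semigroups already holds under 4-positivity. To verify such an inequality it suffices to test generators with a single jump operator and real spectrum.
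\end{abstract}

\begin{keyword}
$k$-positivity \sep Complete positivity \sep Quantum-dynamical semigroup \sep relaxation rates \sep inverse eigenvalue problem
\MSC[2020] 15A42 \sep 15B48 \sep 47D06 \sep 81P47 \sep 81S22
\end{keyword}

\end{frontmatter}

\section{Introduction}

Whether a quantum evolution is completely positive is, by definition, a question about a larger system. It is therefore remarkable that complete positivity also restricts quantities which are measured on the system alone. The classical instance is the inequality $T_2\leq 2T_1$ between the relaxation times of a qubit \cite{GKS76,Kimura02}. Its counterpart for a $d$-level system concerns the \textit{relaxation rates} $\Gamma_j:=-\Re(\lambda_j)$, where $\lambda_1,\ldots,\lambda_{d^2}$ are the eigenvalues of a Gorini--Kossakowski--Lindblad--Sudarshan (GKLS) generator \cite{GKS76,Lindblad76}, and it reads
\begin{equation}\label{eq:ckks}
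  \Gamma_j\leq\frac1d\sum_l\Gamma_l\qquad\text{for all }j\,.
\end{equation}
This was put forward in \cite{CKKS21} as an observable manifestation of complete positivity, and it was proved in \cite{MKC25}.

That interpretation was called into question when vom Ende, Chru\'sci\'nski, Kimura, and Muratore-Ginanneschi derived \eqref{eq:ckks} from 2-positivity alone \cite{ECKM26,CEKM25}. They asked whether the spectrum can tell complete positivity from 2-positivity at all, and what a corresponding constraint on the rates would look like; they expected it to be nonlinear \cite[Sec.~3]{ECKM26}. Since then trace preservation has been removed from \eqref{eq:ckks} by Tanninen \cite{Tanninen26}, who explicitly leaves this question aside. Moreover, a family of generators interpolating between positivity classes has been analyzed \cite{CM26}, and the spectrum has been enclosed in disks whose radii depend on non-spectral data of the generator \cite{CDTZ26}; see \cite{AFGK26} for a recent review. To our knowledge, no constraint on the rates alone has been shown to need more than 2-positivity. Such a constraint cannot be read off from a list of all possible spectra, because no such list is available beyond qubits \cite{WPG10,AFGK26}.

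In this work we answer the question, in two complementary ways. First, the rates do see more than 2-positivity. By Theorem~\ref{thm_pair}, every GKLS generator obeys the following rule:
\begin{equation}\label{eq:intro}
  \text{if two rates vanish, then }\ \Gpair\geq\frac1d\sum_l\Gamma_l\,,
\end{equation}
where $\Gpair$ is the sum of those rates which can be grouped into pairs of equal values. We determine the optimal constant in this rule for each degree $k\geq2$ of positivity, and it increases strictly up to $k=d-1$. In Theorem~\ref{thm_hier} we turn the rule into an inequality between continuous functions of the rates. It follows that the rates separate all levels $1,2,\ldots,d-1$ of the positivity hierarchy, in a way that survives small errors. The complex eigenvalues also separate the remaining step from $d-1$ to $d$.

Second, the expectation of nonlinearity is correct from $k=4$ on. By Theorem~\ref{thm_conv}, the rates of any 4-positive semigroup are a convex combination of the rates of completely positive semigroups in the same dimension. Thus what \cite{ECKM26} found for the single inequality \eqref{eq:ckks} is an instance of a general principle: \textit{every} convex constraint on relaxation rates, known or not, follows from a degree of positivity that does not depend on $d$.

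We take from \cite{ECKM26,CEKM25} the reduction to self-adjoint generators and the use of transition matrices, and from Yang, Leung, and Tang \cite{YLT16} the idea of splitting off a completely positive map by a Schur complement. The main new step in Theorem~\ref{thm_conv} is to choose this splitting according to the inequality to be proved, so that the remainder is controlled by amplitude damping. The cases which remain open are listed in Section~\ref{sec_outlook}.

\section{Main Results}\label{sec_main}

We begin with notation. Throughout $d\geq2$, and $\M$ carries the inner product $\langle A,B\rangle:=\tr(A^\dagger B)$ with norm $\|\cdot\|$. Adjoints and traces of linear maps on $\M$ refer to this Hilbert space. We write $\Ad_B:=B(\cdot)B^\dagger$. A map $\Phi$ is \textit{$k$-positive} if $\id_k\otimes\Phi$ preserves positive semi-definiteness; for $k\geq d$ this is complete positivity \cite{Choi75}. Let $\mathcal G_k$ be the set of all $L$ for which $e^{tL}$ is $k$-positive and trace-preserving for all $t\geq0$, so that $\mathcal G_d$ consists of the GKLS generators.

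A \textit{rate vector} of $L$ is a vector $\Gamma=(-\Re(\lambda_j))_{j=1}^{d^2}$, where the eigenvalues $\lambda_j$ of $L$ are listed with algebraic multiplicity and in any order. We set
\[
  \mathcal R_k:=\{\Gamma\in\mathbb R^{d^2}:\Gamma\text{ is a rate vector of some }L\in\mathcal G_k\}\,.
\]
Positive trace-preserving semigroups are bounded and have a stationary state, so each $\Gamma\in\mathcal R_k$ is non-negative and has a zero entry. For $\Gamma\in[0,\infty)^{d^2}$ let $\Gtot$ be the sum of its entries, and let the \textit{gap} $\Ggap$ be its second smallest entry, counting multiplicity. If the value $x$ occurs $n_x$ times in $\Gamma$, put
\[
  \Gpair:=\sum_x2\Big\lfloor\frac{n_x}2\Big\rfloor x\,.
\]
This is the largest total that can be formed from disjoint pairs of equal entries. Finally, for $d\geq3$ and $1\leq k\leq d-1$ define
\begin{equation}\label{eq:theta}
  \theta_k:=\frac{k(d-1)-1}{k(d^2-d-1)-1}\,,\quad\text{so that}\quad
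  \frac1{d+1}=\theta_1<\ldots<\theta_{d-1}=\frac1d\,.
\end{equation}

\begin{thm}\label{thm_pair}
Let $2\leq k\leq d-1$. Every $\Gamma\in\mathcal R_k$ with $\Ggap=0$ satisfies
\begin{equation}\label{eq:pair}
  \Gpair\geq\theta_k\,\Gtot\,,
\end{equation}
and $\theta_k$ is the largest constant with this property. For GKLS generators the optimal constant is $\theta_{d-1}=\frac1d$.
\end{thm}

As stated, this involves exact coincidences between rates. The next result removes that restriction. Let $\delta_k(\Gamma)$ be the Euclidean distance from $\Gamma$ to the set of non-negative vectors which satisfy \eqref{eq:pair}. This set is a finite union of closed polyhedral cones, one for each choice of disjoint pairs of indices.

\begin{thm}\label{thm_hier}
The set $\mathcal R_k$ is closed for every $k\geq2$. For $2\leq k\leq d-1$ there exist $C>0$ and $N\in\mathbb N$, depending only on $d$ and $k$, such that
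\begin{equation}\label{eq:robust}
  \delta_k(\Gamma)^N\leq C\,\Ggap\,\Gtot^{N-1}\qquad\text{for all }\Gamma\in\mathcal R_k\,.
\end{equation}
Some $\Gamma\in\mathcal R_{k-1}$ violates \eqref{eq:robust} for every choice of $C$ and $N$. In particular,
\[
  \mathcal R_1\supsetneq\mathcal R_2\supsetneq\ldots\supsetneq\mathcal R_{d-1}\supseteq\mathcal R_d\,.
\]
\end{thm}

After taking convex hulls this hierarchy collapses. Let $\mathcal S\subseteq\mathcal R_d$ be the set of rate vectors of those generators
\begin{equation}\label{eq:single}
  X\mapsto-i[H,X]+BXB^\dagger-\tfrac12(B^\dagger BX+XB^\dagger B)\,,\qquad H=H^\dagger,
\end{equation}
which have only real eigenvalues.

\begin{thm}\label{thm_conv}
In every dimension $d$ and for every $k\geq4$,
\[
  \conv\mathcal R_k=\conv\mathcal R_d=\conv\mathcal S\,.
\]
Hence if a convex function $F$ satisfies $F\leq0$ on $\mathcal S$, then $F(\Gamma)\leq0$ for all rate vectors of all 4-positive trace-preserving semigroups.
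\end{thm}

We comment on these statements before proving them.

\begin{remark}\label{rem_main}
\begin{itemize}
\item[(i)] For $d=4$ one has $\theta_2=\frac5{21}<\frac14$. Concretely,
\[
  0,\,0,\ \ 3,\,3,\,3,\,3,\,3,\,3,\ \ 7\pm0.01,\ 7\pm0.02,\ 7\pm0.03,\ 7\pm0.04
\]
are the rates of a 2-positive semigroup (Example~\ref{ex_sharp}). Here $\Gpair=18<\frac14\cdot74$. By Theorems~\ref{thm_pair} and \ref{thm_hier}, a whole neighborhood of this vector contains no rate vector of a GKLS generator, whatever its Hamiltonian and its jump operators.
\item[(ii)] The complex spectrum separates \textit{all} $d$ levels of the hierarchy. Indeed, $\tr(\Ad_B)=|\tr B|^2$, so GKLS generators satisfy $\sum_je^{t\lambda_j}\geq0$ for all $t\geq0$. This fails for some $L\in\mathcal G_{d-1}$ (Example~\ref{ex_complex}). That test relies on the imaginary parts and gives no information on the rates alone.
\item[(iii)] The sets $\mathcal R_k$ and $\mathcal S$ are invariant under permutations. So, as in \eqref{eq:ckks}, a linear constraint is an inequality $\sum_jv_j\Gamma_j\geq0$ which is valid for every labeling of the rates.
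\item[(iv)] If $\Phi$ is $k$-positive and trace-preserving, then $\Phi-\id\in\mathcal G_k$. All three theorems therefore also constrain the numbers $1-\Re(\lambda)$, where $\lambda$ runs over the eigenvalues of $\Phi$.
\end{itemize}
\end{remark}

All proofs use the Choi matrix, viewed as a Hermitian form. Every Hermitian-preserving map can be written as $L=\sum_a\varepsilon_a\Ad_{B_a}$ with $\varepsilon_a=\pm1$, and we put $Q_L(A):=\sum_a\varepsilon_a|\langle B_a,A\rangle|^2$. This does not depend on the representation, because
\begin{equation}\label{eq:Q}
  Q_L\Big(\sum_i|x_i\rangle\langle y_i|\Big)=\sum_{i,j}\langle x_i|L(|y_i\rangle\langle y_j|)|x_j\rangle\,.
\end{equation}
The assignment $L\mapsto Q_L$ is a real-linear bijection onto the Hermitian forms on $\M$. We write $Q_L(A,A')$ for the associated sesquilinear form. Note that $Q_L(I)=\tr L$ and $Q_{L^\dagger}(A)=Q_L(A^\dagger)$. We will use three standard facts.
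\begin{itemize}
\item[(F1)] $L$ is $k$-positive if and only if $Q_L\geq0$ on all matrices of rank at most $k$.
\item[(F2)] $e^{tL}$ is $k$-positive for all $t\geq0$ if and only if $Q_L\geq0$ on all \textit{traceless} matrices of rank at most $k$. Such $L$ are called \textit{conditionally $k$-positive}.
\item[(F3)] $Q_L$ vanishes on all traceless matrices if and only if $L=K(\cdot)+(\cdot)K^\dagger$ for some $K\in\M$.
\end{itemize}
Indeed, the right-hand side of \eqref{eq:Q} equals $\langle\psi|(\id_k\otimes L)(|\phi\rangle\langle\phi|)|\psi\rangle$ for $\psi=\sum_ie_i\otimes x_i$ and $\phi=\sum_ie_i\otimes y_i$, which gives (F1). It is known that $L$ generates a $k$-positive semigroup if and only if this quantity is non-negative whenever $\psi\perp\phi$ \cite{EHO79}, \cite[Sec.~III]{CEKM25}, and this is (F2). For (F3), the form of $K(\cdot)+(\cdot)K^\dagger$ is $2\Re(\langle A,K\rangle\tr A)$, which is the general Hermitian form vanishing on the hyperplane $\tr A=0$.

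By (F2), $\mathcal G_k$ is a closed, convex, semialgebraic cone. We also record the following observation.

\begin{lemma}\label{lemma_null}
Let $L$ be conditionally $k$-positive, and let $Z$ be traceless of rank at most $k-1$ with $Q_L(Z)=0$. Then $Q_L(A,Z)=0$ for all traceless $A$.
\end{lemma}
\begin{proof}
If $A$ is traceless of rank one, then $Q_L(A+zZ)\geq0$ for all $z\in\mathbb C$ by (F2). This forces $Q_L(A,Z)=0$, and such $A$ span the traceless matrices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_pair}}

A vanishing gap produces an invariant subspace, and the coherences between this subspace and its complement decay at rates which come in pairs. For GKLS generators this structure is well known \cite{BN08,ABFJ16}, and Steps 1 and 2 check that it needs only 2-positivity. The degree of positivity enters in Step 3, where we bound the decay of the coherences from below.

\begin{proof}[Proof of Theorem~\ref{thm_pair}]
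Let $L\in\mathcal G_k$ have $\Ggap=0$, and write $Q:=Q_L$.

\medskip\noindent\textit{Step 1: $L$ has a singular stationary state.}
This is the usual Perron--Frobenius argument, cf.~\cite{EHK78}. Suppose that all stationary states are positive definite, and let $\omega$ be one of them. If $\ker L$ contained a traceless Hermitian $X\neq0$, then $\omega+sX$ would be a singular stationary state for a suitable $s\in\mathbb R$. Hence $\ker L=\mathbb C\omega$ and $\ker L^\dagger=\mathbb CI$. As the semigroup is bounded, the eigenvalue $0$ is algebraically simple. So $\Ggap=0$ yields $X\neq0$ and $\mu\in\mathbb R\setminus\{0\}$ with $L^\dagger(X)=i\mu X$.

The maps $\Phi_t:=e^{tL^\dagger}$ are unital and 2-positive. By \cite{Choi74} they satisfy $\Phi_t(X^\dagger X)\geq\Phi_t(X)^\dagger\Phi_t(X)$, and equality implies $\Phi_t(YX)=\Phi_t(Y)\Phi_t(X)$ for all $Y$. In our case the inequality reads $\Phi_t(X^\dagger X)\geq X^\dagger X$. Both sides have the same expectation in $\omega>0$, so they are equal. Thus $X^\dagger X\in\ker L^\dagger$, i.e., $X$ is a multiple of a unitary, and $\Phi_t(X^n)=e^{in\mu t}X^n\neq0$ for all $n\in\mathbb N$. Then $L^\dagger$ has infinitely many eigenvalues, which is impossible.

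\medskip\noindent\textit{Step 2: Pairing.}
Let $P_1$ be the support projection of a singular stationary state and $P_2:=I-P_1$. Denote their ranks by $p_1,p_2\geq1$, and set $M_{ij}:=P_i\M P_j$. Every positive semi-definite element of $M_{11}$ is dominated by a multiple of the stationary state, so $L(M_{11})\subseteq M_{11}$. For $x\in\ran P_2$ and $y\in\ran P_1$ this gives $Q(|x\rangle\langle y|)=\langle x|L(|y\rangle\langle y|)|x\rangle=0$. By Lemma~\ref{lemma_null},
\begin{equation}\label{eq:null}
  Q(A,Z)=0\qquad\text{for all }Z\in M_{21}\text{ and all traceless }A\,.
\end{equation}
We diagonalize $Q$ on the traceless matrices orthogonal to $M_{21}$ and apply (F3) to obtain
\[
  L=\sum_a\varepsilon_a\Ad_{B_a}+K(\cdot)+(\cdot)K^\dagger\qquad\text{with }P_2B_aP_1=0\,.
\]
Moreover, $P_2KP_1=P_2L(P_1)P_1=0$. Consequently $L$ leaves $M_{11}$, $M_{11}+M_{12}$, and $M_{11}+M_{21}$ invariant. Its eigenvalues are therefore those of its four compressions $L_{ij}$ to the spaces $M_{ij}$. Since $L_{21}(X^\dagger)=L_{12}(X)^\dagger$, the maps $L_{12}$ and $L_{21}$ contribute the same rates. With $\tau_{ij}:=-\Re(\tr L_{ij})\geq0$ we conclude that
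\begin{equation}\label{eq:taus}
  \Gpair\geq2\tau_{12}\,,\qquad\Gtot=\tau_{11}+\tau_{22}+2\tau_{12}\,.
\end{equation}

\medskip\noindent\textit{Step 3: A lower bound for $\tau_{12}$.}
For $i=1,2$ let $E_i\leq P_i$ be a projection of rank $k_i:=\min\{k,p_i\}$. The matrix $A:=E_1/k_1-E_2/k_2$ may have rank $2k$, but we claim that nevertheless $Q(A)\geq0$. Write $E_1/k_1=X_1Y_1^\dagger$ and $-E_2/k_2=X_2Y_2^\dagger$, where $X_i,Y_i\in\mathbb C^{d\times k}$ have their columns in $\ran P_i$. For $s>0$ the matrix
\[
  (X_1+sX_2)(Y_1+s^{-1}Y_2)^\dagger=A+sX_2Y_1^\dagger+s^{-1}X_1Y_2^\dagger
\]
is traceless of rank at most $k$, and $X_2Y_1^\dagger\in M_{21}$. Thus (F2) and \eqref{eq:null} give $Q(A+s^{-1}X_1Y_2^\dagger)\geq0$. The claim follows as $s\to\infty$.

Now choose $E_1$ and $E_2$ independently and Haar-randomly. The traceless matrices $D_i:=E_i/k_i-P_i/p_i$ are independent with mean zero, so
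\begin{equation}\label{eq:average}
  0\leq\mathbb E\,Q(A)=Q\Big(\frac{P_1}{p_1}-\frac{P_2}{p_2}\Big)+\mathbb E\,Q(D_1)+\mathbb E\,Q(D_2)\,.
\end{equation}
By \eqref{eq:Q}, the first term on the right equals $2\tau_{12}/(p_1p_2)-\tau_{11}/p_1^2-\tau_{22}/p_2^2$.

If $p_i\leq k$, then $D_i=0$. Suppose $p_i>k$. The sum of $Q$ over an orthonormal basis of $M_{ii}$ is
\[
  \tr(P_iL(P_i))=-\tr((I-P_i)L(P_i))\leq0\,,
\]
by trace preservation and (F2). As $Q(P_i)=-\tau_{ii}$, the sum over an orthonormal basis of the traceless part of $M_{ii}$ is at most $\tau_{ii}/p_i$. The unitary group of $\ran P_i$ acts irreducibly on this traceless part, and $\|D_i\|^2=\frac1k-\frac1{p_i}$. Hence Schur's lemma yields
\[
  \mathbb E\,Q(D_i)\leq\Big(\frac1k-\frac1{p_i}\Big)\frac{\tau_{ii}}{p_i(p_i^2-1)}\,.
\]
Inserting this into \eqref{eq:average} we find
\[
  2\tau_{12}\geq p_2\,c(p_1)\,\tau_{11}+p_1\,c(p_2)\,\tau_{22}\,,\qquad
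  c(n):=\begin{cases}\frac1n&n\leq k\,,\\[2pt]\frac{n-1/k}{n^2-1}&n\geq k\,.\end{cases}
\]
Both coefficients are at least $c:=c(d-1)$. For $p_2=1$ the first one equals $c$. For $p_2\geq2$ we use $\frac1{n+1}\leq c(n)\leq\frac1n$ to get $p_2\,c(p_1)\geq\frac2{d-1}>c$. The second coefficient is treated in the same way. Together with \eqref{eq:taus} this gives
\[
  \Gpair\geq2\tau_{12}\geq\frac c{1+c}\,\Gtot=\theta_k\,\Gtot\,.
\]
The bound for GKLS generators follows from $\mathcal G_d\subseteq\mathcal G_{d-1}$. Both optimality claims are shown in Example~\ref{ex_sharp}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_hier}}

Closedness of $\mathcal R_k$ is not automatic, because bounded rates do not imply a bounded Hamiltonian. We remove the divergent part of the Hamiltonian by averaging, as in the secular approximation.

\begin{proof}[Proof of Theorem~\ref{thm_hier}]
Let $k\geq2$, and let $\mathcal H$ be the real vector space of maps $-i[H,\cdot]$ with $H=H^\dagger$. By (F2) and (F3), $\mathcal G_k+\mathcal H=\mathcal G_k$.

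\medskip\noindent\textit{Step 1: The total rate bounds $L$ modulo $\mathcal H$.}
For $L\in\mathcal G_k$, the sum of $Q_L$ over an orthonormal basis of the traceless matrices is $\tr(L(I))-\frac1dQ_L(I)=\frac1d\Gtot$. Suppose that $\Gtot=0$. By Schur's lemma the non-negative function $U\mapsto Q_L(U|1\rangle\langle2|U^\dagger)$ on the unitary group then has mean zero, so $Q_L$ vanishes on all traceless matrices of rank one. Lemma~\ref{lemma_null} and (F3) give $L=K(\cdot)+(\cdot)K^\dagger$, and trace preservation gives $L\in\mathcal H$.

Thus $\Gtot=-\tr L$ is strictly positive on the non-zero elements of the closed cone $\mathcal G_k\cap\mathcal H^\perp$. By compactness it dominates a multiple of the norm there.

\medskip\noindent\textit{Step 2: $\mathcal R_k$ is closed.}
Let $L_n\in\mathcal G_k$ have rate vectors converging to $\Gamma$. By Step 1, $L_n=-i[H_n,\cdot]+D_n$ with a bounded sequence $D_n\in\mathcal G_k$. After unitary conjugations we may assume that $H_n=\operatorname{diag}(h_n)$ with $h_n\in\mathbb R^d$.

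Consider the finitely many vectors $\nu=e_i-e_j-e_{i'}+e_{j'}\in\mathbb R^d$. Passing to a subsequence, for each $\nu$ either $\nu\cdot h_n$ is bounded or $|\nu\cdot h_n|\to\infty$. Write $h_n=h_n'+h_n''$, where $h_n'$ is the orthogonal projection of $h_n$ onto the span of the vectors of the first kind. Then $h_n'$ is bounded. Along a further subsequence,
\[
  T_n:=-i[\operatorname{diag}(h_n'),\cdot]+D_n\longrightarrow T\in\mathcal G_k\,.
\]
For each $\nu$, either $\nu\cdot h_n''=0$ for all $n$ or $|\nu\cdot h_n''|\to\infty$. Therefore
\[
  [\operatorname{diag}(h_n''),\cdot]=\sum_a\mu_{n,a}\Pi_a\,,\qquad|\mu_{n,a}-\mu_{n,b}|\to\infty\quad(a\neq b)\,,
\]
where the $\mu_{n,a}$ are real and the $\Pi_a$ are mutually orthogonal projections on $\M$ which sum to $\id$ and do not depend on $n$.

Fix $a$. In the block matrix
\[
  z-i\mu_{n,a}-L_n=z-T_n+i\sum_b(\mu_{n,b}-\mu_{n,a})\Pi_b
\]
divide each block row $b\neq a$ by $i(\mu_{n,b}-\mu_{n,a})$. The determinant of the result converges, locally uniformly in $z$, to the characteristic polynomial of the compression of $T$ to $\ran\Pi_a$. By Hurwitz's theorem, each eigenvalue $\lambda$ of this compression gives an eigenvalue $-i\mu_{n,a}+\lambda+o(1)$ of $L_n$, with multiplicities. For different $a$ these eigenvalues move apart, so for large $n$ they are all $d^2$ eigenvalues of $L_n$.

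It follows that $\Gamma$ is a rate vector of $\overline T:=\sum_a\Pi_aT\Pi_a$. Fix one large $n$ and put $U_t:=e^{it\operatorname{diag}(h_n'')}$. Then $\overline T$ is the time average of $\Ad_{U_t}\circ T\circ\Ad_{U_{-t}}$, so $\overline T\in\mathcal G_k$.

\medskip\noindent\textit{Step 3: The inequality.}
Let $k\leq d-1$. The set $\{\Gamma\in\mathcal R_k:\Gtot=1\}$ is compact by Step 2 and semialgebraic by the Tarski--Seidenberg theorem. We use the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR98}: if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|^N\leq C|f|$ for some $C$ and $N$. By Theorem~\ref{thm_pair} this applies to $f=\Ggap$ and $g=\delta_k$, and \eqref{eq:robust} follows by homogeneity.

Finally, since $\theta_{k-1}<\theta_k$, Example~\ref{ex_sharp} provides $\Gamma\in\mathcal R_{k-1}$ with $\Ggap=0$ and $\Gpair<\theta_k\Gtot$. For this vector $\delta_k(\Gamma)>0$, so \eqref{eq:robust} fails.
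\end{proof}

\subsection{Proof of Theorem~\ref{thm_conv}}

We have to transfer an inequality from completely positive to 4-positive dynamics without knowing what the inequality is. This rests on two lemmas. The first is a two-sided version, for generators, of the decomposition of $k$-positive maps in \cite{YLT16}, which builds on an idea of Choi. Given a projection $P$, we say that $\Psi$ is \textit{supported on $P$} if $\Psi(X)=P\Psi(PXP)P$ for all $X$. Hermitian-preserving maps of this kind correspond to Hermitian forms $q$ on $P\M P$ via $Q_\Psi(A)=q(PAP)$.

\begin{lemma}\label{lemma_peel}
Let $L$ be conditionally 4-positive, let $u\in\mathbb C^d$ be any unit vector, and let $P:=I-|u\rangle\langle u|$. Then
\[
  L=\Phi+\Psi+K(\cdot)+(\cdot)K^\dagger
\]
for some $K\in\M$, some completely positive $\Phi$, and some 2-positive $\Psi$ supported on $P$.
\end{lemma}
\begin{proof}
Let $\mathcal Z:=\{|u\rangle\langle x|+|y\rangle\langle u|:x,y\perp u\}$, and for $B\in P\M P$ let $\widehat B:=B-\tr(B)|u\rangle\langle u|$. Every traceless $A$ is uniquely of the form $A=\widehat B+Z$ with $B=PAP$ and $Z\in\mathcal Z$. Its rank exceeds that of $B$ by at most two.

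The form $Q_L$ is positive semi-definite on $\mathcal Z$, and by Lemma~\ref{lemma_null} its null vectors in $\mathcal Z$ are $Q_L$-orthogonal to all traceless matrices. On a complement of this null space in $\mathcal Z$, $Q_L$ is an inner product. Hence there is a linear map $\zeta:P\M P\to\mathcal Z$ such that $\widehat B+\zeta(B)$ is $Q_L$-orthogonal to $\mathcal Z$ for all $B$. With $q(B):=Q_L(\widehat B+\zeta(B))$ we get
\[
  Q_L(\widehat B+Z)=q(B)+Q_L(Z-\zeta(B))\,.
\]
If $B$ has rank at most two, then $q(B)\geq0$ by (F2). So $q$ defines a 2-positive map $\Psi$ supported on $P$. The last term is a positive semi-definite form on the traceless matrices, and any positive semi-definite extension to $\M$ defines a completely positive map $\Phi$. Now apply (F3) to $L-\Phi-\Psi$.
\end{proof}

The second lemma lets us discard one error term at the cost of one degree of positivity. In the language of \cite{TH00}, it says that a positive semi-definite operator which is obtained from a separable one by subtracting a term of rank one has Schmidt number at most two.

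\begin{lemma}\label{lemma_rankone}
Let $f$ be a real-linear functional on the Hermitian forms on $\mathbb C^{n\times n}$, and let $Y\in\mathbb C^{n\times n}$. Assume that
\begin{itemize}
\item[(a)] $f(q)\geq0$ whenever $q$ is positive semi-definite, and
\item[(b)] $f(q)+q(Y)\geq0$ whenever $q\geq0$ on all matrices of rank one.
\end{itemize}
Then $f(q)\geq0$ whenever $q\geq0$ on all matrices of rank at most two.
\end{lemma}
\begin{proof}
The evaluations $q\mapsto q(A)$ at matrices $A$ of rank one generate a convex cone with compact base, which is therefore closed. By (b) and the bipolar theorem there are $A_1,\ldots,A_m$ of rank at most one such that
\[
  f(q)+q(Y)=\sum_iq(A_i)\qquad\text{for all }q\,.
\]
Applying (a) to $q=|\langle B,\cdot\rangle|^2$ gives $|\langle Y,B\rangle|^2\leq\sum_i|\langle A_i,B\rangle|^2$ for all $B$. Thus $(\langle A_i,B\rangle)_i\mapsto\langle Y,B\rangle$ is a well-defined functional of norm at most one on a subspace of $\mathbb C^m$. Representing it by a vector, we obtain $Y=\sum_ic_iA_i$ with $\sum_i|c_i|^2\leq1$. Lagrange's identity now yields
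\[
  f(q)=\Big(1-\sum_i|c_i|^2\Big)\sum_iq(A_i)+\sum_{i<j}q\big(\overline{c_j}A_i-\overline{c_i}A_j\big)\,,
\]
and all matrices on the right have rank at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conv}]
For $k\geq4$ we have $\mathcal S\subseteq\mathcal R_d\subseteq\mathcal R_k\subseteq\mathcal R_4$. It therefore suffices to prove that $\mathcal R_4\subseteq\conv\mathcal S$. We will twice use Schur's theorem: the diagonal of a self-adjoint operator in any orthonormal basis is a convex combination of permutations of its vector of eigenvalues \cite[Ch.~II]{Bhatia97}.

\medskip\noindent\textit{Step 1: The cone $\conv\mathcal S$ is closed.}
In \eqref{eq:single} we may take $B$ traceless by changing $H$, and then $\Gtot=d\|B\|^2$. Write the generator as $J+D$, where $J=-i[H,\cdot]$ is skew-adjoint. If the spectrum is real, then
\[
  0\leq\tr\big((J+D)^2\big)=-\tr(J^\dagger J)+2\tr(JD)+\tr(D^2)\,.
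\]
So $\Gtot=1$ bounds both $D$ and $J$. Hence $\{\Gamma\in\mathcal S:\Gtot=1\}$ is compact, and so is its convex hull, which is a base of $\conv\mathcal S$.

\medskip\noindent\textit{Step 2: Reduction to self-adjoint maps.}
Here we follow \cite{ECKM26,CEKM25}. Let $L\in\mathcal G_4$. For $\varepsilon>0$ the generator $L+\varepsilon(\tr(\cdot)\frac Id-\id)\in\mathcal G_4$ has the stationary state $\varepsilon\int_0^\infty e^{-\varepsilon t}e^{tL}(\frac Id)\,dt>0$. By Step 1 and continuity of the eigenvalues we may thus assume that $L(\omega)=0$ for some $\omega>0$. Put
\[
  \sigma:=\omega^{1/2},\qquad\Lambda:=\Ad_{\omega^{-1/4}}\circ L\circ\Ad_{\omega^{1/4}}\,,\qquad S:=-\tfrac12(\Lambda+\Lambda^\dagger)\,.
\]
Then $\Lambda(\sigma)=\Lambda^\dagger(\sigma)=0$. So $S(\sigma)=0$, and $-S$ is conditionally 4-positive by (F2). In an orthonormal basis which triangularizes $\Lambda$, the diagonal of $S$ is a rate vector of $L$. By Schur's theorem it remains to show that the vector $(s_\alpha)$ of eigenvalues of $S$ lies in $\conv\mathcal S$.

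By Step 1 and separation, this amounts to the following. Given $v\in\mathbb R^{d^2}$ with
\begin{equation}\label{eq:valid}
  \sum_\alpha v_\alpha\Gamma_\alpha\geq0\qquad\text{for all }\Gamma\in\mathcal S\,,
\end{equation}
we must prove $\sum_\alpha v_\alpha s_\alpha\geq0$. Relabel so that $v_1\leq v_2\leq\ldots$, and fix an orthonormal basis of Hermitian matrices $X_\alpha$ with $S(X_\alpha)=s_\alpha X_\alpha$. Such a basis exists because $S$ is self-adjoint and Hermitian-preserving.

\medskip\noindent\textit{Step 3: A linear functional.}
For a Hermitian-preserving map $\Psi$ let $\Psi_{\rm s}:=\frac12(\Psi+\Psi^\dagger)$, and let
\[
  K_\Psi:=\int_0^\infty e^{-t\sigma}\Psi_{\rm s}(\sigma)e^{-t\sigma}\,dt
\]
be the unique solution of $K\sigma+\sigma K=\Psi_{\rm s}(\sigma)$. Define
\[
  S_\Psi:=K_\Psi(\cdot)+(\cdot)K_\Psi-\Psi_{\rm s}\,,\qquad
  f(\Psi):=\sum_\alpha v_\alpha\langle X_\alpha,S_\Psi(X_\alpha)\rangle\,.
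\]
The map $S_\Psi$ is self-adjoint, depends real-linearly on $\Psi$, and annihilates $\sigma$. It has the following properties.
\begin{itemize}
\item[(i)] $S_{-S}=S$, so our goal is $f(-S)\geq0$.
\item[(ii)] If $\Psi=K(\cdot)+(\cdot)K^\dagger$, then $K_\Psi=\frac12(K+K^\dagger)$ and $S_\Psi=0$.
\item[(iii)] If $\Psi$ is positive, then $K_\Psi\geq0$ and $\langle X,S_\Psi(X)\rangle\geq0$ for all $X$.
\item[(iv)] If $\Psi$ is completely positive, then $f(\Psi)\geq0$.
\end{itemize}
Properties (i) and (ii) are immediate, and $K_\Psi\geq0$ in (iii) follows from the integral formula. Moreover, for positive $\Psi$ the semigroup $e^{-tS_\Psi}$ is positive by (F2) and fixes $\sigma>0$. It is therefore bounded, so $S_\Psi$ has no negative eigenvalue.

For (iv), note that $(\Ad_{A+iA'})_{\rm s}=\Ad_A+\Ad_{A'}$ for Hermitian $A,A'$. We may thus assume that $\Psi=\Ad_A$ with $A=A^\dagger$. Then $-\Ad_{\sigma^{1/2}}\circ S_\Psi\circ\Ad_{\sigma^{-1/2}}$ has real spectrum, and it annihilates the trace because $S_\Psi(\sigma)=0$. Hence it is of the form \eqref{eq:single} with $B=\sigma^{1/2}A\sigma^{-1/2}$. So the eigenvalues of $S_\Psi$ form an element of $\mathcal S$, and (iv) follows from Schur's theorem and \eqref{eq:valid}.

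\medskip\noindent\textit{Step 4: Choice of the vector $u$.}
Amplitude damping, i.e., \eqref{eq:single} with $H=0$ and $B=|1\rangle\langle2|$, has the eigenvalue $-1$ once, the eigenvalue $-\frac12$ with multiplicity $2d-2$, and all other eigenvalues equal to $0$. Thus \eqref{eq:valid} gives $2v_1+v_2+\ldots+v_{2d-1}\geq0$. With
\[
  v_*:=v_{2d-1}\,,\qquad w_\alpha:=\max\{v_*-v_\alpha,0\}
\]
this becomes
\begin{equation}\label{eq:budget}
  w_1+\sum_\alpha w_\alpha\leq2dv_*\,.
\end{equation}
In particular $v_*\geq0$. Let $r$ be the largest eigenvalue of $R:=\sum_\alpha w_\alpha X_\alpha^2$, and let $u$ be a corresponding unit eigenvector. Put $P:=I-|u\rangle\langle u|$ and $Y_\alpha:=PX_\alpha P$. Then
\[
  \|Y_\alpha\|^2=1-2\langle u|X_\alpha^2|u\rangle+\langle u|X_\alpha|u\rangle^2\,,
\]
and $\sum_\alpha\langle u|X_\alpha|u\rangle^2=1$ by Parseval's identity. Since $w_\alpha\leq w_1$, we obtain from \eqref{eq:budget} that
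\begin{equation}\label{eq:key}
  \sum_\alpha w_\alpha\|Y_\alpha\|^2\leq\sum_\alpha w_\alpha-2r+w_1\leq2dv_*-2r\,.
\end{equation}

\medskip\noindent\textit{Step 5: Every positive map $\Psi$ supported on $P$ satisfies}
\begin{equation}\label{eq:almost}
  f(\Psi)+v_*\tr\Psi\geq0\,.
\end{equation}
Write $K:=K_\Psi$. By (iii), $0\leq\langle I,S_\Psi(I)\rangle=2\tr K-\tr(\Psi(I))$. Let $Y=\sum_iy_i|g_i\rangle\langle g_i|$ be the spectral decomposition of a Hermitian matrix. The transition matrix $T_{ij}:=\langle g_i|\Psi(|g_j\rangle\langle g_j|)|g_i\rangle$ has non-negative entries with sum $\tr(\Psi(I))$, and $y_iy_j\geq-\frac12\|Y\|^2$ for all $i,j$. Therefore
\begin{equation}\label{eq:transition}
  \langle Y,\Psi(Y)\rangle=\sum_{i,j}T_{ij}y_iy_j\geq-\|Y\|^2\tr K\,.
\end{equation}
Next, $v_\alpha\geq v_*-w_\alpha$ for all $\alpha$, and $\langle X_\alpha,\Psi_{\rm s}(X_\alpha)\rangle=\langle Y_\alpha,\Psi(Y_\alpha)\rangle$ because $\Psi$ is supported on $P$. Using (iii) and \eqref{eq:transition} we get
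\begin{align*}
  f(\Psi)&\geq v_*\tr S_\Psi-\sum_\alpha w_\alpha\langle X_\alpha,S_\Psi(X_\alpha)\rangle\\
  &=2dv_*\tr K-v_*\tr\Psi-2\tr(RK)+\sum_\alpha w_\alpha\langle Y_\alpha,\Psi(Y_\alpha)\rangle\\
  &\geq\Big(2dv_*-2r-\sum_\alpha w_\alpha\|Y_\alpha\|^2\Big)\tr K-v_*\tr\Psi\,.
\end{align*}
The bracket is non-negative by \eqref{eq:key}, which proves \eqref{eq:almost}.

\medskip\noindent\textit{Step 6: Conclusion.}
Identify maps $\Psi$ supported on $P$ with Hermitian forms $q$ on $P\M P\cong\mathbb C^{(d-1)\times(d-1)}$, so that $\tr\Psi=q(P)$. By (F1), property (iv) and inequality \eqref{eq:almost} are the hypotheses of Lemma~\ref{lemma_rankone} with $Y=\sqrt{v_*}\,P$. Hence $f(\Psi)\geq0$ for every 2-positive $\Psi$ supported on $P$.

Finally, apply Lemma~\ref{lemma_peel} to $-S$ and the vector $u$ from Step 4. By (i), (ii), and (iv),
\[
  \sum_\alpha v_\alpha s_\alpha=f(-S)=f(\Phi)+f(\Psi)\geq0\,.\qedhere
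\]
\end{proof}

\section{Outlook}\label{sec_outlook}

We have seen that relaxation rates separate the levels $1,\ldots,d-1$ of the positivity hierarchy, while convex constraints cannot separate any two levels from the fourth on. For $d\geq6$ the two results combine to
\[
  \mathcal R_d\subsetneq\mathcal R_4\subseteq\conv\mathcal R_d\,.
\]
So even a complete list of inequalities of the type \eqref{eq:ckks} would admit the rates of some semigroups which no GKLS generator can reproduce. Three questions remain.

First, can the number 4 in Theorem~\ref{thm_conv} be lowered? It cannot be replaced by 1, because for $d=2$ the generator $X\mapsto X^T-X$ violates \eqref{eq:ckks}. The optimal value is thus 2, 3, or 4, and we have not determined which. Our argument spends two degrees of positivity in Lemma~\ref{lemma_peel} and one in Lemma~\ref{lemma_rankone}.

Second, is $\mathcal R_{d-1}=\mathcal R_d$ for $d\geq3$? Theorem~\ref{thm_pair} gives the same constant for both classes. In particular, for qutrits we can distinguish 2-positivity from complete positivity by the eigenvalues (Example~\ref{ex_complex}), but we do not know whether their real parts suffice.

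Third, the constants $C$ and $N$ in \eqref{eq:robust} come from a general theorem and are not explicit. Good values would say how accurately the rates have to be measured in order to rule out a GKLS description.

\appendix
\section{Examples and Counterexamples}\label{app_a}

Both examples use the inequality $|\tr A|^2\leq k\|A\|^2$ for matrices $A$ of rank at most $k$. By (F1) it expresses the well-known fact that $\tr(\cdot)I-\frac1k\id$ is $k$-positive \cite{Choi72,Tomiyama85}.

\begin{example}\label{ex_sharp}
Let $d\geq3$, $m:=d-1$, $1\leq k\leq m$, and let $P$ be a projection of rank $m$. Choose an orthonormal basis $F_1,\ldots,F_{m^2-1}$ of the traceless part of $P\M P$ consisting of Hermitian matrices, as well as distinct real numbers $\nu_j$ with $\sum_j\nu_j=0$ and $\sum_j|\nu_j|<1$. For $\varepsilon>0$ define on $P\M P$
\[
  \Psi(Y):=\tr(Y)P-\frac1kY+\varepsilon\Big(\tr(Y)P+\sum_j\nu_j\tr(F_jY)F_j\Big)\,.
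\]
The map in brackets has the Choi matrix $I+\sum_j\nu_jF_j^T\otimes F_j\geq0$. Hence $\Psi$ is $k$-positive, and it is completely positive if $k=m$. Moreover, $\tr(\Psi(Y))=2\kappa\tr Y$ with $2\kappa:=(1+\varepsilon)m-\frac1k$. Therefore
\[
  L(X):=\Psi(PXP)-\kappa(PX+XP)
\]
belongs to $\mathcal G_k$, and to $\mathcal G_d$ if $k=m$.

This map annihilates $P$ and $I-P$. It acts as $-\kappa$ on the two off-diagonal blocks, which have total dimension $2m$, and
\[
  L(F_j)=-\big((1+\varepsilon)m-\varepsilon\nu_j\big)F_j\,.
\]
The rates of the $F_j$ are distinct and larger than $\kappa$. Thus $\Ggap=0$, $\Gpair=2m\kappa$, and
\[
  \frac{\Gpair}{\Gtot}=\frac{2\kappa}{2\kappa+(1+\varepsilon)(m^2-1)}
  \ \xrightarrow{\ \varepsilon\to0\ }\ \frac{m-\frac1k}{m^2+m-1-\frac1k}=\theta_k\,.
\]
The numbers in Remark~\ref{rem_main}~(i) are the rates of $2L$ for $d=4$, $k=2$, $\varepsilon=\frac16$, and $\nu_j\in\{\pm0.03,\pm0.06,\pm0.09,\pm0.12\}$.
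\end{example}

\begin{example}\label{ex_complex}
Let $d\geq2$, $H:=\frac{2\pi}d\operatorname{diag}(1,\ldots,d)$, and $U:=e^{-iH}$, so that $\tr U=0$. Define
\[
  D(X):=(d-1)\tr(X)I-U^\dagger XU-(d^2-d-1)X\,.
\]
The first two terms form a $(d-1)$-positive map, and $D$ annihilates the trace. Hence $L:=-i[H,\cdot]+\varepsilon D\in\mathcal G_{d-1}$ for all $\varepsilon>0$. Since $D$ commutes with $[H,\cdot]$, we have $e^L=\Ad_U\circ e^{\varepsilon D}$. Using $\tr(\Ad_U)=|\tr U|^2=0$ we find
\[
  \sum_je^{\lambda_j}=\tr(e^L)=\varepsilon\big(d(d-1)-d^2\big)+O(\varepsilon^2)=-\varepsilon d+O(\varepsilon^2)\,.
\]
This is negative for small $\varepsilon$, so no GKLS generator has the same eigenvalues as $L$.
\end{example}

\end{document}
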